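\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ksp}{\mathrm{K}_0^{\mathrm{sp}}}
\newcommand{\bmult}{\mathbf{mult}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Emb}{\mathrm{Emb}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Img}{Im}
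\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\core}{core}

\title{Bases for order-embedding invariants via subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A persistence module over a finite poset $\cP$ can be studied by restricting it to every copy of a smaller poset $\cX$ and decomposing the restrictions. Amiot, Br\"ustle and Hanson proved that the intermediate extensions of the indecomposable $\cX$-modules form a basis of the resulting invariant, when $\cX$ is a three-element zigzag and $\cP$ satisfies a covering condition.

We give a short proof of their theorem. It rests on one fact: restricting a module and extending it back produces a subquotient. The argument computes no multiplicities and has no case distinctions. It applies as it stands to every representation-finite $\cX$ and every finite $\cP$.
\end{abstract}

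\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

Over a finite totally ordered set, a persistence module is determined by its barcode. For most other posets $\cP$ no such classification is available, and one works with coarser additive invariants, see the survey \cite{BBS}. A \emph{basis} for such an invariant supplies a substitute for the barcode: as far as the invariant can tell, each module is a unique integer combination of the basis modules. For instance, the rectangle modules form a basis for the rank invariant \cite{BOO}, and the interval modules form one for the generalized rank invariant \cite{KM} and for the compressed multiplicities \cite{AENY,AGL}. A general discussion of invariants with a basis can be found in \cite{EK}.

Amiot, Br\"ustle and Hanson \cite{ABH} attach an invariant $\bmult_{\cX,\cP}$ to each representation-finite poset $\cX$. It records the direct sum decomposition of $f^*M$ for all $f$ in the set $\Emb_\cX^\cP$ of order-embeddings $\cX\to\cP$. Using only a subset $\rE$ of the embeddings gives an invariant $\bmult^\rE_{\cX,\cP}$. Their main theorem \cite[Theorem~1.1]{ABH} concerns the posets
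\[
\cX'_3=\{2\leftarrow 1\rightarrow 3\}\qquad\text{and}\qquad \cX''_3=\{1\rightarrow 3\leftarrow 2\}.
\]
Suppose that $\cX$ is one of these, that $\cP$ is finite and connected, and that
\[
(*)\qquad\text{each pair $a<b$ in $\cP$ lies in a copy of $\cX$.}
\]
The theorem says that the intermediate extensions $\Theta_fU$ of the indecomposable $\cX$-modules $U$ then form a basis of $\bmult_{\cX,\cP}$, and that they are interval modules.

The proof in \cite[Section~5]{ABH} introduces a second invariant, built from embeddings of posets with one, two and three elements. The two invariants are compared over $\cX$ by an explicit $6\times 6$ matrix. A transfer result then carries the comparison over to $\cP$, and this is where $(*)$ is used. Finally, the modules $\Theta_fU$ are identified by means of \cite{AET}, and the second invariant is shown to be triangular on them with respect to inclusion of convex hulls. We know of no other earlier proof.

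\subsection{Results}

We replace these steps by a comparison of dimensions. The \emph{core} of a module is the set of points supporting its top or its socle. For an indecomposable module $N$ with core $C$, let $\bfm_N(M)$ be the multiplicity of $N|_C$ in $M|_C$. If this number is nonzero, then $N$ is a subquotient of $M$. Any matrix of numbers $\bfm_N(M)$, with $M$ and $N$ running through the same indecomposables in order of dimension, is therefore unitriangular. This one property gives both halves of the basis statement, independence and generation. As it uses nothing about the shape of $\cX$ or $\cP$, we obtain the following.

\begin{thm}\label{thm:main}
Let $\cP$ be a finite poset, let $\cX$ be a representation-finite poset, and let $\rE\subseteq\Emb_\cX^\cP$. Then the set of isomorphism classes
\[
\cR=\{\Theta_fU\mid (f,U)\in\rE\times\Ind\cX\}
\]
is a basis of $\bmult^\rE_{\cX,\cP}$. If $\cX$ is $\cX'_3$ or $\cX''_3$, then $\cR$ consists of interval modules.
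\end{thm}

Taking $\rE=\Emb_\cX^\cP$ gives the theorem of \cite{ABH}, with neither connectedness nor $(*)$ required. In particular grids are now covered; they violate $(*)$ as soon as they have two points. Theorem~\ref{thm:main} also contains \cite[Theorem~5.17]{ABH}, where $\cX$ is a commutative square. The basis theorem for families of embeddings \cite[Theorem~5.11]{ABH} is recovered in Corollary~\ref{cor:families}.

Several ingredients are due to others. The plan of passing to an equivalent invariant with one coordinate per basis element, and then using triangularity, is that of \cite{ABH}. The same pattern underlies the M\"obius inversion arguments of \cite{KM,AENY,BOO}, and Burnside's table of marks. For an interval module $N$, the number $\bfm_N$ is the source-sink compressed multiplicity of \cite{AENY}. The two lemmas of Section~\ref{sec:prelim} are the poset case of standard facts on intermediate extensions \cite{BBD,Kuhn,CBS}, and we prove them directly. Our contribution is to define $\bfm_N$ for every indecomposable $N$, and to derive both the triangularity and the equivalence of invariants from the subquotient property.

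The basis statement is proved in Section~\ref{sec:bases}, assuming only the Krull--Schmidt theorem and the pointwise description of Kan extensions. Section~\ref{sec:intervals} identifies the interval modules.

\section{Invariants and intermediate extensions}\label{sec:prelim}

Throughout, $k$ is a field and $\cP$ is a finite poset. A \emph{$\cP$-module} $M$ is a functor from $\cP$ to finite-dimensional $k$-vector spaces. We write $M_{p\to q}:M_p\to M_q$ for its structure maps and put $\dim M=\sum_p\dim_kM_p$. A subset $T\subseteq\cP$ always carries the induced order, and $M|_T$ denotes the restriction of $M$.

\subsection{Definitions}

Let $\Ind\cP$ be the set of isomorphism classes of indecomposable $\cP$-modules; the poset is \emph{representation-finite} if this set is finite. By Krull--Schmidt, $\Ind\cP$ freely generates the split Grothendieck group $\Ksp(\cP)$. The coefficient of $[U]$ in an element $z$ is denoted by $\mult(U,z)$, and the subgroup generated by $\cB\subseteq\Ind\cP$ by $\langle\cB\rangle$. Restriction induces homomorphisms $\Ksp(\cP)\to\Ksp(T)$, $z\mapsto z|_T$.

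\begin{defn}[{\cite[Definitions~2.2 and~4.11]{ABH}}]
An \emph{invariant} is a homomorphism $\Phi:\Ksp(\cP)\to\bZ^I$. A set $\cB\subseteq\Ind\cP$ is a \emph{basis} of $\Phi$ if $\Phi$ maps $\langle\cB\rangle$ isomorphically onto $\Img\Phi$, that is, if
\[
\Ksp(\cP)=\langle\cB\rangle\oplus\Ker\Phi.
\]
\end{defn}

An \emph{order-embedding} $f:\cX\to\cP$ is an isomorphism onto a subposet $T$. As in \cite{ABH}, embeddings are taken up to automorphisms of $\cX$, so we may identify $f$ with its image $T$ and view $\rE\subseteq\Emb_\cX^\cP$ as a set of subposets. The invariant $\bmult^\rE_{\cX,\cP}$ has the coordinates $z\mapsto\mult(U,z|_T)$, for $T\in\rE$ and $U\in\Ind T$. Hence
\begin{equation}\label{eq:kernel}
\Ker\bmult^\rE_{\cX,\cP}=\{z\in\Ksp(\cP)\mid z|_T=0\text{ for all }T\in\rE\}.
\end{equation}

Let $T\subseteq\cP$ be any subset, with inclusion $f$, and let $U$ be a $T$-module. The \emph{intermediate extension} $\Theta_TU=\Theta_fU$ is the image of the morphism $f_!U\to f_*U$, from the left to the right Kan extension, which is the identity over $T$. At a point $p$, these Kan extensions are the colimit of $U$ over $\{s\in T\mid s\le p\}$ and the limit of $U$ over $\{t\in T\mid t\geq p\}$, see \cite[Section~X.3]{ML}. The colimit is a quotient of a direct sum and the limit is a subspace of one, so
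\begin{equation}\label{eq:theta}
(\Theta_TU)_p=\Img\Big(\bigoplus_{s\in T,\ s\le p}U_s\xrightarrow{\ (U_{s\to t})\ }\bigoplus_{t\in T,\ t\ge p}U_t\Big).
\end{equation}
The structure map for $p\le q$ forgets the coordinates $t\not\ge q$. By construction, $\Theta_T$ preserves direct sums and $(\Theta_TU)|_T\cong U$.

\subsection{The core of a module}

\begin{defn}
Let $M$ be a $\cP$-module. A point $p$ is a \emph{birth} of $M$ if $\sum_{q<p}\Img M_{q\to p}\ne M_p$, and a \emph{death} of $M$ if some nonzero vector of $M_p$ is killed by $M_{p\to q}$ for all $q>p$. The set of all births and deaths is denoted by $\core M$.
\end{defn}

Note that $\core(M\oplus M')=\core M\cup\core M'$.

\begin{lem}\label{lem:subquotient}
Let $M$ be a $\cP$-module and $T\subseteq\cP$. Then $\Theta_T(M|_T)$ is a subquotient of $M$. It is isomorphic to $M$ if and only if $\core M\subseteq T$.
\end{lem}

\begin{proof}
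Define submodules $A$ and $B$ of $M$ by
\[
A_p=\sum_{s\in T,\ s\le p}\Img M_{s\to p},\qquad B_p=\bigcap_{t\in T,\ t\ge p}\Ker M_{p\to t}.
\]
For $U=M|_T$, the map in \eqref{eq:theta} factors through $M_p$, the first factor having image $A_p$ and the second having kernel $B_p$. Thus $\Theta_T(M|_T)\cong A/(A\cap B)$. By dimension, this is isomorphic to $M$ exactly when $A=M$ and $B=0$.

If $A=M$ and $B=0$, the formulas show that no point outside $T$ is a birth or a death. Conversely, a minimal $p$ with $A_p\ne M_p$ is a birth, and a maximal $p$ with $B_p\ne0$ is a death. Neither lies in $T$, because $A_t=M_t$ and $B_t=0$ for $t\in T$.
\end{proof}

\begin{lem}\label{lem:bijection}
For $T\subseteq\cP$, intermediate extension and restriction are inverse bijections between $\Ind T$ and $\{N\in\Ind\cP\mid\core N\subseteq T\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:subquotient} and $(\Theta_TU)|_T\cong U$, they are inverse bijections, up to isomorphism, between all $T$-modules and all $\cP$-modules with core in $T$. Both preserve direct sums, and the second class is closed under direct summands. So the indecomposables correspond.
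\end{proof}

\section{Bases via cores}\label{sec:bases}

We now attach an integer-valued invariant to each indecomposable module, and show that those attached to $\cR$ carry the same information as $\bmult^\rE_{\cX,\cP}$.

\begin{defn}
Let $N\in\Ind\cP$ and $C=\core N$, so that $N|_C$ is indecomposable by Lemma~\ref{lem:bijection}. For $z\in\Ksp(\cP)$ we put
\[
\bfm_N(z)=\mult(N|_C,\,z|_C).
\]
For a finite set $\cB\subseteq\Ind\cP$ we write $\bfm_\cB=(\bfm_N)_{N\in\cB}:\Ksp(\cP)\to\bZ^\cB$.
\end{defn}

\begin{prop}\label{prop:triangular}
Let $M,N\in\Ind\cP$ with $\dim M\le\dim N$. Then $\bfm_N(M)=1$ if $M\cong N$, and $\bfm_N(M)=0$ otherwise. Consequently, every finite set $\cB\subseteq\Ind\cP$ is a basis of $\bfm_\cB$.
\end{prop}

\begin{proof}
Clearly $\bfm_N(N)=1$. Suppose that $\bfm_N(M)\ne0$, so that $N|_C$ is a direct summand of $M|_C$ for $C=\core N$. By Lemma~\ref{lem:subquotient}, the module $N\cong\Theta_C(N|_C)$ is then a direct summand of the subquotient $\Theta_C(M|_C)$ of $M$. Since $\dim M\le\dim N$, this forces $M\cong N$.

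If $\cB$ is listed by increasing dimension, the matrix $(\bfm_N(M))_{M,N\in\cB}$ is thus unitriangular, and $\bfm_\cB$ maps $\langle\cB\rangle$ isomorphically onto $\bZ^\cB$.
\end{proof}

\begin{proof}[Proof of the basis statement in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bijection}, the finite set $\cR$ consists of the indecomposables whose core lies in some $T\in\rE$. It is a basis of $\bfm_\cR$ by Proposition~\ref{prop:triangular}. So it suffices to show that $\Ker\bfm_\cR$ is the subgroup \eqref{eq:kernel}.

If $\core N\subseteq T$, then $\bfm_N(z)$ depends only on $z|_T$. Hence $\bfm_\cR(z)=0$ whenever $z|_T=0$ for all $T\in\rE$.

Suppose instead that $z|_T=\sum_{U\in\Ind T}a_U[U]$ is nonzero for some $T\in\rE$. The element $y=\sum_Ua_U[\Theta_TU]$ satisfies $y|_T=z|_T$, and the $\Theta_TU$ are distinct members of $\cR$ with core in $T$. Among those with a nonzero coefficient, choose $N=\Theta_TV$ of largest dimension. Then Proposition~\ref{prop:triangular} gives
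\[
\bfm_N(z)=\bfm_N(y)=a_V\ne0.\qedhere
\]
\end{proof}

\begin{rem}
The proof does not use that the members of $\rE$ are isomorphic to one another. It works for any set of representation-finite subposets of $\cP$.
\end{rem}

\section{Interval bases}\label{sec:intervals}

It remains to describe $\cR$ for the two posets of \cite{ABH}. An \emph{interval} of a poset is a convex connected subset $S$. The \emph{interval module} $\bI_S$ has the space $k$ at the points of $S$, identity maps between them, and zero elsewhere; it is indecomposable. For $S\subseteq\cP$, let $\overline S$ be the set of points $p$ with $s\le p\le t$ for some $s,t\in S$. If $S$ is connected, then $\overline S$ is an interval of $\cP$.

The next statement is due to Aoki, Escolar and Tada \cite{AET}. It can be read off from \eqref{eq:theta}.

\begin{lem}\label{lem:interval}
If $S$ is an interval of a subposet $T\subseteq\cP$, then $\Theta_T\bI_S\cong\bI_{\overline S}$.
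\end{lem}

\begin{proof}
For $U=\bI_S$, the map in \eqref{eq:theta} is the all-ones matrix with columns $\{s\in S\mid s\le p\}$ and rows $\{t\in S\mid t\ge p\}$. Its image is the line spanned by $(1,\dots,1)$ if $p\in\overline S$, and is zero otherwise. Forgetting coordinates takes these spanning vectors to one another.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The posets $\cX'_3$ and $\cX''_3$ are quivers of type $A_3$. By Gabriel's theorem \cite{Gab}, their indecomposable modules are the six interval modules. Now apply Lemma~\ref{lem:interval}.
\end{proof}

Explicitly, write $[a,b]=\{p\in\cP\mid a\le p\le b\}$. For $\cX=\cX'_3$, an embedding $f$ contributes to $\cR$ the three simple modules at its points and the interval modules supported on
\[
[f(1),f(2)],\qquad[f(1),f(3)],\qquad[f(1),f(2)]\cup[f(1),f(3)].
\]
The case of $\cX''_3$ is dual. These are the rectangles and generalized rectangles of \cite{ABH}.

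The basis theorem for families of embeddings is a special case of Proposition~\ref{prop:triangular}. We state it in terms of the images of the embeddings.

\begin{coro}[{\cite[Theorem~5.11]{ABH}}]\label{cor:families}
Let $\cF$ be a set of connected subposets of $\cP$, none of which contains a chain of three elements. Then $\cB=\{\bI_{\overline T}\mid T\in\cF\}$ is a basis of the invariant $z\mapsto(\mult(\bI_T,z|_T))_{T\in\cF}$.
\end{coro}

\begin{proof}
The births and deaths of $\bI_{\overline T}$ are the minimal and the maximal elements of $\overline T$. These are also the minimal and maximal elements of $T$, and by hypothesis they exhaust $T$. So $\core\bI_{\overline T}=T$, and the invariant in question is $\bfm_\cB$.
\end{proof}

We close with three illustrations.

\begin{ex}
\begin{enumerate}
\item Let $\cF$ consist of all chains with one or two elements. The invariant in Corollary~\ref{cor:families} is then the rank invariant, and $\cB$ is the rectangle basis of \cite{BOO}.

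\item Let $\cP=\{a,b,c,d\}$ have the cover relations $a<b$, $b<c$ and $b<d$, and let $\cX=\cX'_3$. The copies of $\cX$ are $\{a,c,d\}$ and $\{b,c,d\}$, so $(*)$ fails for the pair $a<b$. Theorem~\ref{thm:main} still gives a basis of $\bmult_{\cX,\cP}$. It consists of the four simple modules and the interval modules supported on
\[
[a,c],\quad[a,d],\quad[b,c],\quad[b,d],\quad\{b,c,d\},\quad\cP.
\]
The invariant thus has rank $10$, in agreement with \cite[Remark~3.13]{ABH}.

\item Let $\cX$ consist of three incomparable points below a fourth point $x$. This poset is representation-finite of type $D_4$, and it has an indecomposable module $U$ given by three distinct lines in $U_x=k^2$. For each embedding $f$, the basis element $\Theta_fU$ has dimension two at $f(x)$. The bases of Theorem~\ref{thm:main} are therefore not confined to interval modules.
\end{enumerate}
\end{ex}

\end{document}
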